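\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{The sharp bound for complements on Fano 3-folds with a normal
anticanonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a projective terminal 3-fold with $-K_X$ nef and big, and
assume that $|-K_X|$ has a normal member. We prove that $X$ has an
$n$-complement for some $n\le 7$. The bound is attained by a
quasi-smooth hypersurface $X_{36}\subset\PP(1,7,8,9,12)$. In
particular, a terminal Fano 3-fold need not have a regular complement.
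\end{abstract}

\section{Introduction}

Much of the geometry of a Fano variety $X$ is read off from mildly
singular members of the systems $|-nK_X|$. Following Shokurov
\cite{Sh00}, an \emph{$n$-complement} of $X$ is a $\QQ$-divisor
$\frac1nD$ with $D\in|-nK_X|$ such that $(X,\frac1nD)$ is log
canonical (lc). It is \emph{regular} if $n\in\{1,2,3,4,6\}$. We write
$c(X)$ for the least $n$ such that $X$ has an $n$-complement.

Birkar \cite{Bi} proved that $c(X)$ is bounded for klt Fano varieties
of a given dimension. In dimension three one has $c(X)=1$ if $X$ is
smooth (Shokurov \cite{Sh79}) or has Gorenstein canonical
singularities (Reid \cite{Re83}), while klt Fano 3-folds with
$c(X)=66$ are constructed in \cite{CLT}. Terminal Fano 3-folds, the
ones produced by the minimal model program, lie in between. Several
results suggest that they might always have regular complements.
Locally, a terminal point has a $1$-complement \cite[(6.4)]{Re87}.
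J.A. Chen and M. Chen \cite{CC} proved that $|-6K_X|$ is never empty.
Figueroa, Filipazzi, Moraga and Peng \cite{FFMP} proved $c(X)\le6$
when the coregularity is at most one. On the other hand, Sano
\cite{Sa16,Sa17} studied anticanonical divisors with isolated
singularities, and found terminal Fano 3-folds on which no
anticanonical divisor is Du Val.

In this paper we show that regular complements may fail to exist, and
we find the sharp bound in the situation considered by Sano. The idea
is as follows. A normal anticanonical divisor fails to be lc at one
point at most. If this point has index $r$, a vanishing theorem gives
an $r$-complement. Lifting sections from the non-lc locus in this way
is a standard method; see Ambro \cite{Am} and Kawamata \cite{Ka}. The
new step is local. By listing the semi-invariant monomials of small
weight at a terminal point, we show that for $r\ge8$ the same
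vanishing theorem already gives a $1$-complement.

Our result is the following.

\begin{maintheorem}
Let $X$ be a complex projective 3-fold with terminal singularities and
with $-K_X$ nef and big. Assume that there is $D\in|-K_X|$ such that
$(X,D)$ is lc outside a finite set; this holds if $D$ is normal. Then
one of the following holds.
\begin{enumerate}
\item[(i)] $X$ has a $1$-complement.
\item[(ii)] $(X,D)$ fails to be lc at exactly one point, the index $r$
of this point satisfies $2\le r\le7$, and $X$ has an $r$-complement.
\end{enumerate}
In particular $c(X)\le7$.
\end{maintheorem}

\begin{example}\label{ex}
The bound is sharp. The hypersurface
$$X_{36}=\{x^{36}+xy^5+z^3w+t^4+w^3=0\}\subset\PP(1,7,8,9,12),$$
with coordinates $x,y,z,t,w$ in this order, is a $\QQ$-factorial
terminal Fano 3-fold of Picard number one with a normal anticanonical
divisor. It has an $n$-complement if and only if $n\ge7$.
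\end{example}

The theorem applies to every quasi-smooth member of the 95 families of
Fano hypersurfaces in \cite{IF}. We shall see that each of the values
$1,2,3,4,5,7$ of $c(X)$ occurs among them. We do not treat the cases
where $|-K_X|$ is empty, or where each of its members fails to be lc
along a curve. We do not know whether $c(X)\le7$ holds there.

\section{Set up}

For a prime divisor $E$ over a variety with $\QQ$-Cartier canonical
class, $A(E)$ denotes its log discrepancy. For an effective
$\QQ$-Cartier divisor $B$ on $X$, the pair $(X,B)$ is lc if
$\ord_EB\le A(E)$ for all $E$. We say that a function germ is lc if
its divisor, with coefficient one, is lc near the base point.

Let $P\in X$ be a point of index $r$, and let $P^\sharp\in X^\sharp$ be
the index one cover of the germ, with group $\mu_r$ and analytic local
ring $\OO^\sharp$. Fix a semi-invariant generator of
$\omega_{X^\sharp}$, and let $\chi$ be its character. Local sections
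of $\OO_X(-mK_X)$ are then the elements of $\OO^\sharp$ of character
$\chi^m$. A subscript $m$ denotes this eigenspace. For $D\in|-K_X|$ we
write $D^\sharp=\{f=0\}$ for its pull-back, where $f\in\OO^\sharp_1$.

The cover is \'etale in codimension one. Hence orders of vanishing and
log discrepancies are multiplied by the same ramification index when
we pass to it \cite[Proposition 5.20]{KM}. In particular $(X,D)$ is lc
near $P$ if and only if $f$ is lc. The multiplier ideal
$\JJ(cD^\sharp)\subset\OO^\sharp$ consists of those $h$ with
\begin{equation}\label{mult}
\ord_Eh+A(E)>c\ord_Ef\qquad\text{for all $E$ over }X^\sharp.
\end{equation}

Suppose that $r\ge5$. By Mori's classification (\cite{Mo}, see also
\cite[(6.1)]{Re87}), there are analytic coordinates such that
\begin{equation}\label{mori}
X^\sharp=\{\varphi=0\}\subset\CC^4,\qquad \varphi=xy-g(z^r,t),
\end{equation}
and $\mu_r$ acts on $(x,y,z,t)$ with characters $(1,-1,b,0)$, where
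$\gcd(b,r)=1$. After exchanging $x$ and $y$ and inverting the
generator if necessary, we have $0<b<r/2$. The action is free outside
the origin, so we may assume $g(0,t)=t^k+\cdots$ with $k\ge1$. The
case $k=1$ is that of a quotient singularity. There we always take
$g=t$, so that $X^\sharp=\CC^3$ with coordinates $x,y,z$ and $t=xy$.
We call such coordinates \emph{standard}.

The generator $dx\wedge dz\wedge dt/x$ of $\omega_{X^\sharp}$ has
character $b$. By division by $\varphi$, we write each element of
$\OO^\sharp$ as a series in the monomials
$$x^iz^jt^l\qquad\text{and}\qquad y^iz^jt^l .$$
From now on a \emph{monomial} is one of these. Elements of
$\OO^\sharp_1$ involve only monomials of character $b$, and $z$ is one
of them. For positive weights $w=(w_x,w_y,w_z,w_t)$, we write $w(h)$
for the lowest weight of a term of a series $h$, and $h_w$ for the sum
of the terms of that weight.

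\section{Some lemmas}

The first three lemmas are standard.

\begin{lemma}\label{pencil}
Let $D_1,D_2\in|-nK_X|$. Assume that each point of $X$ has a
neighbourhood on which $(X,\frac1nD_1)$ or $(X,\frac1nD_2)$ is lc.
Then $X$ has an $n$-complement.
\end{lemma}

\begin{proof}
Let $\pi:Y\to X$ be a log resolution of $X$ and of the linear system
spanned by $D_1$ and $D_2$. For a general member $D$ of this system we
have $\pi^*D=M+F$, where $M$ belongs to a free system and
$$\ord_EF=\min\{\ord_ED_1,\ord_ED_2\}\le nA(E)$$
for each prime divisor $E\subset Y$. By Bertini's theorem, $M$ is
smooth and has normal crossings with $F$ and the exceptional divisors.
Hence $(X,\frac1nD)$ is lc.
\end{proof}

\begin{lemma}\label{lift}
Let $X$ be a projective terminal 3-fold with $-K_X$ nef and big. Let
$D\in|-K_X|$, and let $0<c<1$ be a rational number such that $(X,cD)$
is klt outside a finite set $\Sigma$. Then, for every $m\ge0$, the map
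$$H^0(X,-mK_X)\longrightarrow
\bigoplus_{P\in\Sigma}\bigl(\OO^\sharp_P/\JJ(cD^\sharp)\bigr)_m$$
is surjective.
\end{lemma}

\begin{proof}
Let $\pi:Y\to X$ be a log resolution of $(X,D)$, and put
$$\JJ_m=\pi_*\OO_Y\bigl(K_Y+\lceil-\pi^*((m+1)K_X+cD)\rceil\bigr)
\subset\OO_X(-mK_X).$$
The divisor $-((m+1)K_X+cD)\equiv-(m+1-c)K_X$ is nef and big. Thus
$H^1(X,\JJ_m)=0$ by the Kawamata--Viehweg vanishing theorem.

A local section of $\OO_X(-mK_X)$ with divisor $G$ belongs to $\JJ_m$
exactly when $\ord_EG+A(E)>c\ord_ED$ for all $E$. This condition is
empty outside $\Sigma$. At a point of $\Sigma$ it is equivalent to
\eqref{mult} on the index one cover. So the target of our map is
$H^0(X,\OO_X(-mK_X)/\JJ_m)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{initial}
\begin{enumerate}
\item[(a)] Let $h$ be a germ at the origin of $\CC^N$. If $h_w$ is lc
for some positive weights $w$, then $h$ is lc.
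\item[(b)] In the situation of \eqref{mori}, if $\varphi_wf_w$ is lc
on $\CC^4$, then $f$ is lc on $X^\sharp$.
\item[(c)] The following polynomials are lc, for all constants with
$\kappa\ge1$, $\beta\ne0$ and $c_1\ne c_2$:
\begin{gather*}
(xy-\gamma t^\kappa)zt,\qquad (xy-t^2)z(\beta t+\mu yz),\\
(x-c_1yz)(x-c_2yz),\qquad yz(x-c_1yz).
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
The weights degenerate $h$ to $h_w$, so (a) follows from the lower
semicontinuity of the log canonical threshold \cite{DK}. Part (b)
follows from (a), applied to $\varphi f$, and adjunction. For (c) we
use inversion of adjunction \cite[Section 7]{Ko}. Restrict the
remaining factors to $t=0$ in the first case, to $z=0$ and then $t=0$
in the second, and to $x=c_1yz$ in the last two. Each time we obtain a
reduced normal crossing divisor.
\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}\label{key}
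Let $P$ be a terminal 3-fold point of index $r\ge8$. Let
$0\ne f\in\OO^\sharp_1$ and $D^\sharp=\{f=0\}$.
\begin{enumerate}
\item[(a)] If the monomial $z$ occurs in $f$ in some standard
coordinates, then $f$ is lc.
\item[(b)] If $f$ is not lc, then there are standard coordinates and
$c_0<1$ such that, for $c\ge c_0$, the monomial $z$ occurs in no
element of $\JJ(cD^\sharp)_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a list of monomials.

\begin{claim}\label{list}
Give $(x,y,z,t)$ the weights $(25,15,16,40)$. The monomials of
character $b$ and of weight at most $72$ are $z$ and $zt$, together
with
$$x,\ xt,\ yz^2\quad\text{if }b=1,\qquad\qquad
x^2,\ y^2z^2\quad\text{if }b=2.$$
\end{claim}

\begin{proof}
The monomials of weight at most $72$ which do not involve $t$ are
\begin{gather*}
z^j\ (j\le4),\qquad xz^j\ (j\le2),\qquad x^2z^j\ (j\le1),\\
yz^j\ (j\le3),\qquad y^2z^j\ (j\le2),\qquad y^3z^j\ (j\le1),\qquad y^4.
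\end{gather*}
The monomial $x^iz^j$ has character $b$ if and only if $r$ divides
$(j-1)b+i$. For $y^iz^j$ the condition is that $r$ divides $(j-1)b-i$.

Since $b$ is prime to $r$, the only power of $z$ which qualifies is
$z$ itself. The monomials $x^iz$ and $y^iz$ with $1\le i\le3$ do not
qualify. For $xz^2$, $yz^3$ and $y^i$ with $1\le i\le4$, the numbers
to be tested are $b+1$, $2b-1$ and $b+i$. They lie strictly between
$0$ and $r$, because $b<r/2$ and $r\ge8$. There remain $x$ and $yz^2$,
which need $b=1$, and $x^2$ and $y^2z^2$, which need $b=2$. Finally,
$t$ is invariant, and among the monomials found only $z$ and $x$ have
weight at most $32$.
\end{proof}

Put $\kappa=\min\{k,3\}$ and
\begin{equation}\label{W}
W=(25\kappa,\,15\kappa,\,16,\,40).
\end{equation}
Since $W(z^r)\ge128>40\kappa$, we have $W(g)\ge40\kappa$ and
$\varphi_W=xy-\gamma t^\kappa$ with $\gamma\in\{0,1\}$. If $z$ occurs
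in $f$, then $f_W$ is a constant multiple of $z$ by Claim \ref{list}.
So $f$ is lc by Lemma \ref{initial}. This proves (a).

For (b), assume that $f$ is not lc. Then $z$ does not occur in $f$, in
any standard coordinates.

\begin{claim}\label{enough}
It is enough to find standard coordinates and positive integral
weights $w$ such that
\begin{equation}\label{cond}
w_x+w_y\le w(g),\qquad w_z<\min\{w_x,(r-b)w_y\},\qquad
w(f)>w_t+2w_z.
\end{equation}
\end{claim}

\begin{proof}
Increasing $w_y$, we may assume $w_x+w_y=w(g)$. Dividing by a common
factor, we may assume that the weights are coprime. The polynomial
$\varphi_w=xy-g_w$ is irreducible. So the weighted blow-up with
weights $w$ extracts a prime divisor $E$ over $X^\sharp$, along which
the coordinates vanish to the orders $w_x,w_y,w_z,w_t$. By adjunction,
$$A(E)=w_x+w_y+w_z+w_t-w(\varphi)=w_z+w_t.$$
Put $c_0=(w_t+2w_z)/w(f)<1$. If $c\ge c_0$ and
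$h\in\JJ(cD^\sharp)_1$, then \eqref{mult} gives
$$\ord_Eh>c\,w(f)-w_z-w_t\ge w_z.$$
A monomial of character $b$ other than $z$ is divisible by $x$, or by
$y^{r-b}$, or properly by $z$. Its weight is therefore greater than
$w_z$. If $z$ occurred in $h$, we would get $\ord_Eh=w_z$, a
contradiction.
\end{proof}

We find the weights in four cases.

\medskip\noindent
Case 1. $bk\ge3$.

Here $b\kappa\ge3$. Hence $W(x^b)\ge75$ and $W(y^bz^2)\ge77$. By Claim
\ref{list}, $z$ and $zt$ are the only monomials of character $b$ whose
$W$-weight is at most $72$. If $zt$ occurred in $f$, then $f_W$ would
be a constant multiple of $zt$, and $f$ would be lc by Lemma
\ref{initial}. So $W(f)>72=W_t+2W_z$, and $W$ satisfies \eqref{cond}.

\medskip
In the other cases $b\le2$, and $r\ge9$ if $b=2$. Give $x,y,z,t$ the
integer degrees $1,-1,b,0$. A monomial of character $b$ has degree
congruent to $b$ modulo $r$. We call it \emph{principal} if its degree
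is exactly $b$. The principal monomials are
\begin{equation}\label{principal}
x^bt^l\qquad\text{and}\qquad y^{b(j-1)}z^jt^l\qquad(j\ge1,\ l\ge0).
\end{equation}
Any other monomial of character $b$ has degree at most $b-r$ or at
least $b+r$. Therefore:
\begin{itemize}
\item[$(*)$] a non-principal monomial of character $b$ is divisible by
$y^7$, or its exponents of $x$ and $z$ add up to at least $N$, where
$N=9$ if $b=1$ and $N=6$ if $b=2$.
\end{itemize}

\noindent
Case 2. $(b,k)=(1,1)$.

On $X^\sharp=\CC^3$ we have $f=\ell(x,z)+y\,q(x,z)+\cdots$, where
$\ell$ is linear, $q$ is quadratic, and the remaining terms vanish to
order at least $5$. As $f$ is not lc, $\ell=0$. If $q$ were
nondegenerate, $yq$ would define a normal crossing divisor, and $f$
would be lc by Lemma \ref{initial}(a). So a linear change of $x$ and
$z$ makes $q$ a multiple of $x^2$. The new coordinates, with $t=xy$,
are standard, and $x,z,zt,yz^2$ do not occur in $f$. This is row 1 of
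the table below.

\medskip\noindent
Case 3. $(b,k)=(2,1)$.

Give $(x,y,z)$ the weights $(2,1,1)$. By \eqref{principal} and $(*)$,
$f$ has no term of weight less than $4$, and its part of weight $4$ is
$$\lambda x^2+\beta xyz+\mu y^2z^2.$$
If $\beta^2\ne4\lambda\mu$, this is a constant multiple of one of the
last two polynomials in Lemma \ref{initial}(c), and $f$ is lc. So
$\beta^2=4\lambda\mu$.

If $\lambda\ne0$, the part of weight $4$ is $\lambda(x+eyz)^2$ for a
constant $e$. Since $yz$ has character $1$, we may replace $x$ by
$x+eyz$. Then $z,zt,y^2z^2$ do not occur in $f$, and we are in row 2.
If $\lambda=0$, then $\beta=0$. So $z,zt,x^2$ do not occur, and we are
in row 3.

\medskip\noindent
Case 4. $(b,k)=(1,2)$.

Take the weights $u=(3,1,1,2)$. Then $\varphi_u=xy-t^2$. The series
$f$ has no term of weight less than $3$, and its part of weight $3$ is
$$f_3=\lambda x+\beta zt+\mu yz^2.$$
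Suppose that $\beta^2\ne4\lambda\mu$. If $\lambda=0$, then
$\varphi_uf_3$ is lc by Lemma \ref{initial}(c). If $\lambda\ne0$, the
hypersurface $f_3=0$ is smooth with coordinates $y,z,t$, and
$\varphi_u$ restricts on it to
$$-\lambda^{-1}(\lambda t^2+\beta tyz+\mu y^2z^2).$$
This is lc by Lemma \ref{initial}(c), so $\varphi_uf_3$ is lc by
inversion of adjunction. In both cases $f$ is lc, a contradiction.
Thus $\beta^2=4\lambda\mu$.

If $\lambda\ne0$, then $f_3=\lambda(x+2ezt+e^2yz^2)$ for a constant
$e$. Put $t'=t+eyz$, which is invariant, and write
$g(z^r,t')-g(z^r,t)=yh$. The series $h$ has character $1$, and it
equals $2ezt+e^2yz^2$ up to terms of $u$-weight greater than $3$. With
$x'=x+h$ we get $\varphi=x'y-g(z^r,t')$. So $x',y,z,t'$ are standard
coordinates, and the part of weight $3$ of $f$ becomes $\lambda x'$.
Dropping the primes, $z,zt,yz^2$ do not occur in $f$, and we are in
row 4. If $\lambda=0$, then $\beta=0$. So $x,z,zt$ do not occur, and
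we are in row 5.

\medskip
By \eqref{principal}, each principal monomial of $f$ is now divisible
by a monomial in the third column of its row. The fifth column gives
the weights of these monomials.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{cclllcc}\hline
&(b,k)&\text{Monomials}&w&\text{Weights}&7w_y,\ Nw_z&w_t+2w_z\\\hline
1&(1,1)&xt,\ zt^2,\ yz^2t,\ y^2z^3&(5,4,2,9)&14,20,17,14&28,\ 18&13\\
2&(2,1)&x^2,\ zt^2,\ y^2z^2t,\ y^4z^3&(30,9,10,39)&60,88,77,66&63,\ 60&59\\
3&(2,1)&x^2t,\ zt^2,\ y^2z^2&(3,4,2,7)&13,16,12&28,\ 12&11\\
4&(1,2)&x,\ zt^2,\ yz^2t,\ y^2z^3&(24,6,4,15)&24,34,29,24&42,\ 36&23\\
5&(1,2)&xt,\ zt^2,\ yz^2&(9,11,4,10)&19,24,19&77,\ 36&18\\\hline
\end{array}
$$
In each row $w_z<\min\{w_x,7w_y\}$, which gives the second condition
of \eqref{cond}. By $(*)$, the non-principal monomials have weight at
least $\min\{7w_y,Nw_z\}$. So the last three columns give the third
condition. In rows 1--3 we have $w(g)=w_t=w_x+w_y$. In rows 4 and 5 we
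have $w(g)\ge\min\{2w_t,8w_z\}=w_x+w_y$. Thus \eqref{cond} holds in
every case, and (b) follows from Claim \ref{enough}.
\end{proof}

\section{The proof of Main Theorem 1}

\begin{proof}[{\bf Proof of Main Theorem 1}]
If $D$ is normal, then $X$ and $D$ are both smooth outside a finite
set, so the hypothesis holds.

Let $\Sigma$ be the finite set of points where $(X,D)$ is not lc. If
$\Sigma$ is empty, $D$ is a $1$-complement. Assume that it is not
empty. For a rational number $c<1$ close enough to $1$, the pair
$(X,cD)$ is klt exactly outside $\Sigma$. For $m=0$, each summand of
the target in Lemma \ref{lift} is then nonzero, while the source is
$\CC$. Hence $\Sigma$ is a single point $P$. Let $r$ be its index.

First we apply Lemma \ref{lift} with $m=r$. It gives a section of
$-rK_X$ which is congruent to $1$ modulo $\JJ(cD^\sharp)$. Its divisor
$D'$ does not pass through $P$. By Lemma \ref{pencil}, applied to $rD$
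and $D'$, there is an $r$-complement. This proves the theorem when
$r\le7$.

Now let $r\ge8$. Choose standard coordinates and $c_0$ by Lemma
\ref{key}(b), and take $c\ge c_0$. By Lemma \ref{lift} with $m=1$,
there is a section of $-K_X$ whose germ at $P$ is $z+h$ with
$h\in\JJ(cD^\sharp)_1$. Let $D''$ be its divisor. The monomial $z$
does not occur in $h$, so it occurs in $z+h$. By Lemma \ref{key}(a),
$(X,D'')$ is lc near $P$. Since $(X,D)$ is lc away from $P$, Lemma
\ref{pencil} gives a $1$-complement.
\end{proof}

It remains to check the examples. Let
$X=\{F=0\}\subset\PP(1,a_1,a_2,a_3,a_4)$ be a quasi-smooth member of
one of the 95 families, with coordinates $x,y,z,t,w$ and
$a_1\le\dots\le a_4$. Then $\OO_X(-K_X)=\OO_X(1)$, and $H^0(X,-nK_X)$
is the part of degree $n$ of $\CC[x,y,z,t,w]/(F)$; see \cite{IF}. Put
$S=X\cap\{x=0\}\in|-K_X|$.

\begin{claim}\label{normal}
The surface $S$ is normal. If $(X,S)$ is not lc, then $c(X)\ge a_1$.
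\end{claim}

\begin{proof}
Let $Z\subset S$ be the locus where $S$ is not quasi-smooth. The
derivatives of $F$ with respect to $y,z,t,w$ vanish on $Z$. Since $X$
is quasi-smooth, $\partial F/\partial x$ has no zero on $Z$. So the
projective set $Z$ is finite. The affine cone over $S$ is therefore a
hypersurface which is smooth in codimension one, and so it is normal.
For $n<a_1$ the only member of $|-nK_X|$ is $nS$, which gives the
second assertion.
\end{proof}

\begin{proof}[{\bf Proof of Example \ref{ex}}]
Write $F=x^{36}+xy^5+G$, with $G=z^3w+t^4+w^3$. Both $x^{36}+xy^5$ and
$G$ have an isolated critical point, so $X=X_{36}$ is quasi-smooth.
Its singular points are the following.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{lcc}\hline
\text{Point}&\text{Local coordinates}&\text{Type}\\\hline
P=(0:1:0:0:0)&z,t,w&\frac17(1,2,5)\\
(0:0:1:0:0)&x,y,t&\frac18(1,7,1)\\
x=y=t=z^3+w^2=0&x,y,t&\frac14(1,3,1)\\
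x=y=z=t^4+w^3=0&x,y,z&\frac13(1,1,2)\\\hline
\end{array}
$$
All of them are terminal quotient singularities. The affine cone over
$X$ is a four-dimensional hypersurface with an isolated singularity,
so it is factorial by Grothendieck's theorem. Hence $X$ has Picard
number one.

In the chart $y=1$ we have $x(1+x^{35})=-G$. So, on the index one
cover $\CC^3$ of $P$, the divisor $S$ is given by $G=0$. The
polynomial $G$ has an isolated singularity and has degree $36$ for the
weights $(8,9,12)$. Its log canonical threshold is therefore
$(8+9+12)/36=29/36$ by \cite[Section 8]{Ko}. Thus $(X,S)$ is not lc,
and Claim \ref{normal} shows that there is no $n$-complement for
$n\le6$.

Let $n\ge7$, and write $n=7i+j$ with $i\ge1$ and $0\le j\le6$. The
surface $T=X\cap\{y=0\}$ is quasi-smooth and does not contain $P$, and
$S$ is quasi-smooth outside $P$. So the boundary
$$\frac1n(iT+jS)=\frac{7i}{n}\cdot\frac17T+\frac jnS$$
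is lc outside $P$ by convexity. It is lc near $P$ because
$j/n\le6/13<29/36$. Hence it is an $n$-complement.
\end{proof}

The point $P$ shows why Lemma \ref{key} needs $r\ge8$. In standard
coordinates it has $(r,b)=(7,3)$, and $S$ is given by $x^3+y^4+xz^3$.
The term $y^4$ is excluded by Claim \ref{list} only when $r\ge8$.

The same argument applies to the quasi-smooth hypersurfaces below. In
each of them, $S$ is given on the index one cover of $(0:1:0:0:0)$ by
a weighted homogeneous polynomial with an isolated singularity, whose
log canonical threshold (lct) is less than one. This point has index
$a_1$, so $c(X)=a_1$ by Claim \ref{normal} and Main Theorem 1. The
example of degree $15$ is due to Sano \cite{Sa16,Sa17}. The others,
including Example \ref{ex}, follow its pattern.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{llcc}\hline
\text{Ambient space}&F&\text{lct}&c(X)\\\hline
\PP(1,2,3,5,5)&x^{15}+xy^7+z^5+t^3+w^3&13/15&2\\
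\PP(1,3,4,5,7)&x^{19}+xy^6+z^3w+zt^3+tw^2&16/19&3\\
\PP(1,4,5,7,9)&x^{25}+xy^6+z^5+yt^3+tw^2&13/15&4\\
\PP(1,5,6,22,33)&x^{66}+xy^{13}+z^{11}+t^3+w^2&61/66&5\\
\PP(1,7,8,10,25)&x^{50}+xy^7+z^5t+t^5+w^2&43/50&7\\\hline
\end{array}
$$
Together with a smooth quartic, for which $c(X)=1$, these give the
values announced in the introduction.

\begin{thebibliography}{99}
\bibitem{Am} F. Ambro, {\it Ladders on Fano varieties}. J. Math. Sci.
(New York) {\bf 94} (1999), 1126--1135.

\bibitem{Bi} C. Birkar, {\it Anti-pluricanonical systems on Fano
varieties}. Ann. of Math. {\bf 190} (2019), 345--463.

\bibitem{CC} J.A. Chen and M. Chen, {\it An optimal boundedness on
weak $\QQ$-Fano 3-folds}. Adv. Math. {\bf 219} (2008), 2086--2104.

\bibitem{CLT} {\it Complements on log surfaces and threefolds}.
Preprint (2026), arXiv:2612.26941.

\bibitem{DK} J.-P. Demailly and J. Koll\'ar, {\it Semi-continuity of
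complex singularity exponents and K\"ahler--Einstein metrics on Fano
orbifolds}. Ann. Sci. \'Ecole Norm. Sup. {\bf 34} (2001), 525--556.

\bibitem{FFMP} F. Figueroa, S. Filipazzi, J. Moraga and J. Peng, {\it
Complements and coregularity of Fano varieties}. Forum Math. Sigma
{\bf 13} (2025).

\bibitem{IF} A.R. Iano-Fletcher, {\it Working with weighted complete
intersections}. In: Explicit birational geometry of 3-folds, London
Math. Soc. Lecture Note Ser. {\bf 281} (2000), 101--173.

\bibitem{Ka} Y. Kawamata, {\it On effective non-vanishing and
base-point-freeness}. Asian J. Math. {\bf 4} (2000), 173--181.

\bibitem{Ko} J. Koll\'ar, {\it Singularities of pairs}. Proc. Sympos.
Pure Math. {\bf 62}, Part 1 (1997), 221--287.

\bibitem{KM} J. Koll\'ar and S. Mori, {\it Birational geometry of
algebraic varieties}. Cambridge Tracts in Math. {\bf 134}, 1998.

\bibitem{Mo} S. Mori, {\it On 3-dimensional terminal singularities}.
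Nagoya Math. J. {\bf 98} (1985), 43--66.

\bibitem{Re83} M. Reid, {\it Projective morphisms according to
Kawamata}. Preprint, University of Warwick, 1983.

\bibitem{Re87} M. Reid, {\it Young person's guide to canonical
singularities}. Proc. Sympos. Pure Math. {\bf 46} (1987), 345--414.

\bibitem{Sa16} T. Sano, {\it On deformations of $\QQ$-Fano 3-folds}.
J. Algebraic Geom. {\bf 25} (2016), 141--176.

\bibitem{Sa17} T. Sano, {\it Deforming elephants of $\QQ$-Fano
3-folds}. J. London Math. Soc. {\bf 95} (2017), 23--51.

\bibitem{Sh79} V.V. Shokurov, {\it Smoothness of a general
anticanonical divisor on a Fano variety}. Izv. Akad. Nauk SSSR Ser.
Mat. {\bf 43} (1979), 430--441.

\bibitem{Sh00} V.V. Shokurov, {\it Complements on surfaces}. J. Math.
Sci. (New York) {\bf 102} (2000), 3876--3932.
\end{thebibliography}
\end{document}
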